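\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\up{\uparrow}
\def\dn{\downarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{The Length of Slater Decompositions\\ of Laughlin States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decompose the Laughlin wavefunctions into Slater determinants whose orbitals
are unrestricted. A closed formula with product coefficients writes the
$\frac13$ filled state as a sum of $\binom{2N-1}{N}<4^N$ determinants, whereas
the angular momentum expansion runs over $(27/4)^{N+o(N)}$ admissible states. A
similar formula holds at every filling $\frac1{2m+1}$. Conversely, we prove that
for large $N$ every normalized superposition $\Phi$ of $K$ determinants satisfies
$|\langle\Phi|\Psi_{\rm Laughlin}\rangle|^4\le Ke^{-cN}$, where $c>0$ depends only
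on $m$. Exponentially many determinants are therefore needed to capture any fixed
fraction of a Laughlin state, and no Slater state is dominant, in any basis.
\end{abstract}

\section{Introduction}

Laughlin's description \cite{Lau} of the fractional quantum Hall effect at filling
$1/q$ rests on the $N$-electron wavefunction
\beq
\Psi=Z_N^{-1/2}\,V(z)^q\,e^{-\frac12\sum_i|z_i|^2},\qquad
V(z)=\prod_{i<j}(z_i-z_j),\qquad q=2m+1 ,
\label{lw}
\eeq
where $Z_N$ normalizes $\Psi$. For $m=0$ this is one Slater determinant. For
$m\ge1$, which we assume throughout, one would like to know how to build $\Psi$ out
of determinants, and whether a few of them carry most of the state.

Dunne \cite{Dun} studied both questions in the basis of angular momentum orbitals.
He expressed the expansion coefficients through characters of the symmetric group
and asked for a product formula. By comparing the weights of several families of
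terms, he also proposed a single determinant as dominant for the density as
$N\to\infty$. Di~Francesco, Gaudin, Itzykson and Lesage \cite{DGIL} described the
``admissible'' terms which can occur in this expansion. Later work has produced
extensive tables \cite{STW,KTW}, hyperdeterminantal formulas \cite{BLT},
recursions \cite{BR,Bal} and matrix product representations \cite{SW}. All of it
concerns the same fixed basis.

Much less is known when every determinant may have its own orbitals. Zhang and Liu
\cite{ZL1} optimized a single determinant numerically, and observed that the
logarithm of its overlap with $\Psi$ is nearly linear in $N$. Upper bounds and
rank questions for the entanglement between groups of electrons are treated in
\cite{HZS,MEA}. Very recently, Reardon-Smith \cite{RS} and Wei, Wu, Liu and Liu
\cite{WWLL} have shown that tensor products of non-Gaussian states need
exponentially many free fermion states. Matsuda, Hoshino, Oshikawa and Ashida
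\cite{MHOA} obtain such a bound whenever a R\'enyi measure of non-Gaussianity per
site exceeds a threshold. The Laughlin state is not a tensor product, and we know
of no proof that its overlap with even one optimized determinant is exponentially
small.

Here both questions are treated for arbitrary orbitals.

\medskip\noindent
{\bf Theorem 1.} {\it For $m=1$, $\Psi$ is a sum of $\binom{2N-1}{N}$ Slater
determinants. For every $m$ it is a sum of
\[
\left(\tfrac12 mN(N-1)+1\right)\binom{(m+1)(N-1)+1}{N}
\]
Slater determinants. In both cases the orbitals and the coefficients are explicit
products, given in (\ref{third}) and (\ref{general}).}

\medskip\noindent
{\bf Theorem 2.} {\it For every $m\ge1$ there are $c>0$ and $N_0$ such that the
following holds for $N\ge N_0$. If the unit vector $\Phi$ is a linear combination
of $K$ Slater determinants, then}
\beq
|\langle\Phi|\Psi\rangle|^4\le K\,e^{-cN}.
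\label{main}
\eeq

In Theorem 2 the determinants need not be orthogonal, their coefficients may be
arbitrarily large, and their orbitals need not lie in the lowest Landau level. The
proof assumes neither an energy gap nor screening in the associated plasma.

The plan is as follows. Section \ref{sec-def} fixes notation and reduces Theorem 2
to an estimate on reduced density matrices. Theorem 1 is proved in Section
\ref{sec-formula} and illustrated in Section \ref{sec-ex}. In Section
\ref{sec-copies} two copies of $\Psi$ are regarded as the two spin components of
one system, and the quantity to be estimated becomes the expectation value of a
spin rotation. Sections \ref{sec-vanish} and \ref{sec-discs} show that every
sufficiently crowded disc reduces this expectation value by a fixed factor, and
Section \ref{sec-density} shows that the number of such discs is of order $N$. The
consequences for dominant states are drawn in Section \ref{sec-dom}.

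\section{Decompositions with Arbitrary Orbitals}
\label{sec-def}

By a Slater determinant we mean any function $\det[f_j(z_i)]_{i,j=1}^N$ with
$f_j\in L^2(\mathbb C)$. The expansion of \cite{Dun} uses only the orbitals
\beq
\phi_k(z)=\frac{z^k}{\sqrt{\pi k!}}\,e^{-\frac12|z|^2},\qquad 0\le k\le q(N-1).
\label{orb}
\eeq
A set of occupied levels $\lambda_1<\dots<\lambda_N$ is admissible if the partial
sums of $\lambda_i-q(i-1)$ are nonnegative and the full sum is zero. The number of
admissible sets is\footnote{It is at most $\binom{qN}{N}$. For the lower bound, fix
$n$ and start from $\lambda_i=q(i-1)$. Raise the first $qn^2$ electrons by one level
and lower the last $qn^2$ by one level. Divide the others into blocks of $n$, and
rearrange each block within the $qn$ levels centred on it, keeping its angular
momentum. This central value of the angular momentum is the most frequent one, so
each block has at least $\binom{qn}{n}/(qn^2)$ arrangements. Let $N\to\infty$ and
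then $n\to\infty$.}
\beq
\left(q^q/(q-1)^{q-1}\right)^{N+o(N)},
\label{adm}
\eeq
which is $(27/4)^{N+o(N)}$ at filling $\frac13$.

A lower bound on the length of a decomposition requires a quantity which does not
refer to any orbitals. Let $\rho_j$ be the reduced density matrix of the first $j$
electrons of $\Psi$, with $\Tr\rho_j=1$, and define
\beq
Q_N=2^{-N}\sum_{j=0}^N\binom Nj^2\Tr\rho_j^2 .
\label{Q}
\eeq
For a single determinant $\Tr\rho_j^2=\binom Nj^{-1}$, and this expression equals
$1$. (See \cite{CLR,Chr} for these purities in general fermionic states.)

We now apply the standard matrix rank argument. By Laplace's expansion, a
determinant is a sum of $\binom Nj$ products of a function of $z_1,\dots,z_j$ and a
function of the other variables. If $\Phi$ is a normalized combination of $K$
determinants, it follows that $\Phi=(\Pi\otimes1)\Phi$ for an orthogonal projection
$\Pi$ of rank at most $K\binom Nj$. Two applications of the Cauchy--Schwarz
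inequality give
\beq
|\langle\Phi|\Psi\rangle|^4\le(\Tr\Pi\rho_j)^2\le K\binom Nj\Tr\rho_j^2 .
\eeq
Averaging over $j$ with the weights $2^{-N}\binom Nj$, we obtain
\beq
|\langle\Phi|\Psi\rangle|^4\le K\,Q_N .
\label{KQ}
\eeq
Theorem 2 is thus a consequence of the estimate
\beq
Q_N\le e^{-cN}\qquad(N\ge N_0),
\label{goal}
\eeq
which is proved in Sections \ref{sec-copies}--\ref{sec-density}.

\section{Product Formulas for the Decomposition}
\label{sec-formula}

Consider first $m=1$. Choose any $2N-1$ distinct complex numbers, called nodes, and
let $W$ be the monic polynomial with these roots. For a set $S=\{y_1,\dots,y_N\}$
of $N$ nodes, put $P_S(z)=\prod_j(z-y_j)$. Then
\beq
V(z)^3=(-1)^{N(N-1)/2}\sum_S\frac{V(y)}{\prod_jW'(y_j)}\;
\det\left[\frac{W(z_i)P_S(z_i)}{(z_i-y_j)^2}\right]_{i,j=1}^N .
\label{third}
\eeq
The summand does not depend on the ordering of $S$. The matrix entries are
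polynomials of degree $3(N-1)$, so after restoring the Gaussian factors each term
is a Slater determinant with orbitals in the span of (\ref{orb}).

To prove (\ref{third}), note that $V^2$ is symmetric, has degree $2N-2$ in each
variable, and vanishes when two variables coincide. Lagrange interpolation in
every variable therefore gives a sum of permanents,
\beq
V(z)^2=\sum_S V(y)^2\,\frac{\prod_iW(z_i)}{\prod_jW'(y_j)}\;
\per\left[\frac1{z_i-y_j}\right].
\label{lag}
\eeq
The classical identities of Borchardt \cite{Bor} and Cauchy read
\begin{align}
\det\left[\frac1{(z_i-y_j)^2}\right]
&=\det\left[\frac1{z_i-y_j}\right]\per\left[\frac1{z_i-y_j}\right],\\
\det\left[\frac1{z_i-y_j}\right]
&=(-1)^{N(N-1)/2}\,\frac{V(z)V(y)}{\prod_iP_S(z_i)} .
\end{align}
Multiply (\ref{lag}) by $V(z)$. These identities turn the product of $V(z)V(y)$
and the permanent into one determinant, and (\ref{third}) follows.

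For general $m$ we split the multiple zeros of $V^q$, so that the polynomial
vanishes at most points of an interpolation grid. This device comes from Karasev
and Petrov's proof of Dyson's constant term identity \cite{KP}; a multiplicative
splitting is studied in \cite{KTW}. Define
\beq
F_h(z)=\prod_{i<j}\;\prod_{k=-m}^m(z_i-z_j+kh).
\eeq
This polynomial is antisymmetric, has degree $M=q(N-1)$ in each $z_i$, and obeys
$F_h(hx)=h^JF_1(x)$ with $J=qN(N-1)/2$. At an integer point $x$, $F_1(x)$ vanishes
unless $|x_i-x_j|>m$ for all $i\neq j$. The Lagrange polynomials for the nodes
$0,1,\dots,M$ are
\beq
\ell_x(u)=\binom ux\binom{M-u}{M-x}.
\eeq
Hence $F_h(z)=h^J\sum_xF_1(x)\det[\ell_{x_j}(z_i/h)]$, where $x$ runs over the
integer sequences with
\beq
M\ge x_1>\dots>x_N\ge0,\qquad x_i-x_{i+1}\ge m+1 .
\label{gaps}
\eeq
There are $\binom{(m+1)(N-1)+1}{N}$ such sequences.

It remains to remove $h$. As a polynomial in $h^2$, $F_h$ has constant term $V^q$
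and degree less than $T=\frac12mN(N-1)+1$. Its average over the values
$h_r=e^{i\pi r/T}$, $0\le r<T$, is therefore $V^q$:
\beq
V(z)^q=\frac1T\sum_{r=0}^{T-1}h_r^J\sum_x\;
\prod_{i<j}\frac{(x_i-x_j+m)!}{(x_i-x_j-m-1)!}\;
\det\big[\ell_{x_j}(z_i/h_r)\big].
\label{general}
\eeq
This completes the proof of Theorem 1. The number of terms in (\ref{general}) is
$\big((m+1)^{m+1}/m^m\big)^{N+o(N)}$. Compared with (\ref{adm}), $q=2m+1$ has been
replaced by $m+1$.

\section{Examples}
\label{sec-ex}

Take $N=2$, $m=1$ and the nodes $1,0,-1$. Write $f\wedge g$ for
$f(z_1)g(z_2)-g(z_1)f(z_2)$, and $[ab]$ for $z^a\wedge z^b$. The three determinants
in (\ref{third}) are
\begin{align}
z^2(z+1)\wedge(z^2-1)(z-1)&=-2[32]-[31]+[30]-[21]+[20],\nonumber\\
(z^2-1)(z+1)\wedge z^2(z-1)&=-2[32]+[31]+[30]-[21]-[20],\nonumber\\
z(z+1)^2\wedge z(z-1)^2&=-4[32]+4[21],
\end{align}
with coefficients $\frac12,\frac12,-\frac12$. Their sum is
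$[30]-3[21]=(z_1-z_2)^3$.

For small $N$ formula (\ref{third}) is longer than the angular momentum expansion.
At $N=6$ it has $462$ terms, against the $247$ listed in \cite{Dun}. At $N=10$ it
has $92378$ terms, against $135670$ admissible sets \cite{KTW}, and the ratio of
the two counts grows as $(27/16)^{N+o(N)}$.

The two-electron state also illustrates (\ref{KQ}). After normalization the terms
$[30]$ and $[21]$ have weights $\frac14$ and $\frac34$. Thus $\rho_1$ has
eigenvalues $\frac18,\frac18,\frac38,\frac38$, and $Q_2=\frac{13}{16}$.

\section{Rotation of Two Copies}
\label{sec-copies}

Give the electrons a fictitious spin, and put one copy of $\Psi$ in each spin
component. With ${\cal A}$ the orthogonal projection on antisymmetric states, the
resulting normalized state of $2N$ fermions is
\begin{align}
\Xi&=\binom{2N}{N}^{1/2}{\cal A}\,\Xi_0,\nonumber\\
\Xi_0&=\Psi(z_1,\dots,z_N)\,\Psi(z_{N+1},\dots,z_{2N})\;
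|\!\up\rangle^{\otimes N}|\!\dn\rangle^{\otimes N}.
\end{align}
Let $U$ apply to every particle the spin rotation
\beq
|\!\up\rangle\mapsto\frac{|\!\up\rangle+|\!\dn\rangle}{\sqrt2},\qquad
|\!\dn\rangle\mapsto\frac{|\!\dn\rangle-|\!\up\rangle}{\sqrt2}.
\eeq
Two copies of a single determinant form a spin singlet, which $U$ leaves
unchanged. This is a form of the familiar two-copy test for free fermion states
\cite{Bra}. For our state we have the exact identity
\beq
Q_N=\langle\Xi|U|\Xi\rangle .
\label{rot}
\eeq

Indeed, the right side is
$\sum_\tau{\rm sgn}(\tau)\langle\tau\Xi_0|U\Xi_0\rangle$, where $\tau$ runs over
representatives of the cosets of $S_N\times S_N$ in $S_{2N}$. As representatives we
may take products of $j$ disjoint transpositions, each exchanging one of the first
$N$ particles with one of the last $N$. There are $\binom Nj^2$ cosets for each
$j$. The sign of $\tau$ is $(-1)^j$, the spin overlap is $(-1)^j2^{-N}$, and the
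spatial overlap is $\Tr\rho_j^2$. The sum is (\ref{Q}).

The advantage of (\ref{rot}) is that $U$ does not move the particles. It can
therefore be analyzed in one region of the plane at a time.

\section{Vanishing Properties of Spin Components}
\label{sec-vanish}

Let $F(z_1,\dots,z_n)$ be an entire function with values in the space of $n$ spins.
For a given pair $i\neq j$, denote its components with respect to those two spins by
$F_{\up\up},F_{\up\dn},F_{\dn\up},F_{\dn\dn}$. We say that $F$ satisfies the
{\it Laughlin condition} if for every pair
\beq
(z_i-z_j)^q\quad\hbox{divides}\quad F_{\up\up}\ \hbox{ and }\ F_{\dn\dn}.
\label{Z}
\eeq
The polynomial part of $\Xi$ has this property. Up to an invertible map on the
other spins, $(UF)_{\up\up}$ equals
$\frac12(F_{\up\up}-F_{\up\dn}-F_{\dn\up}+F_{\dn\dn})$. So if both $F$ and $UF$
satisfy (\ref{Z}), then for every pair
\beq
(z_i-z_j)^q\quad\hbox{divides}\quad F_{\up\up},\quad F_{\dn\dn}\ \hbox{ and }\
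F_{\up\dn}+F_{\dn\up}.
\label{T}
\eeq
This stronger condition costs angular momentum. {\it If $n\ge1$ and $F\ne0$ is a
homogeneous polynomial of degree $L$ satisfying (\ref{T}), then}
\beq
L\ge\frac{q+1}{4}\,(n-1)(n-2).
\label{degree}
\eeq
In physical terms, (\ref{T}) permits a total filling of at most $2/(q+1)$, while
$\Xi$ has filling $2/q$. For $q=3$, (\ref{T}) is the zero energy condition of the
hollow core model, whose state at filling $\frac12$ was found by Haldane and Rezayi
\cite{HR}. Related degree formulas occur in the theory of quasi-invariants
\cite{FV}. We give an elementary proof of (\ref{degree}) in three steps.

First, (\ref{T}) implies that for distinct $i,j,k$
\beq
(z_k-y)^{q+1}\quad\hbox{divides}\quad F\big|_{z_i=z_j=y}.
\label{three}
\eeq
Take $(i,j,k)=(1,2,3)$ and fix all further spins. Components in which the first two
spins agree vanish at $z_1=z_2$. By symmetry we may suppose that the third spin is
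up. The two remaining components have the form
\beq
F_{\up\dn\up}=(z_3-z_1)^qB,\qquad F_{\dn\up\up}=(z_3-z_2)^qC
\eeq
with polynomials $B$ and $C$. Put $z_1=y+\epsilon$, $z_2=y$ and $z_3=y+v$. By
(\ref{T}), the sum $(v-\epsilon)^qB+v^qC$ is divisible by $\epsilon^2$; this is
where $q>1$ is needed. The same is then true of its part of degree $q$ in
$(\epsilon,v)$. That part is $(v-\epsilon)^qB_0+v^qC_0$, where $B_0,C_0$ are the
values at $\epsilon=v=0$. The coefficients of $\epsilon^1$ and $\epsilon^0$ give
$B_0=C_0=0$. Hence $v$ divides $B$ and $C$ at $\epsilon=0$, which is (\ref{three}).

Second, if $n\ge2$ and $F\neq0$, then $F$ has degree at least $\frac12(q+1)(n-2)$
in some variable. Let $r$ be the largest integer, not exceeding $(n-1)/2$, for
which some $r$ disjoint pairs of variables can be identified without making $F$
vanish identically. Make these identifications, leaving $p=n-2r\ge1$ unpaired
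variables, and choose a nonzero spin component of the result. By (\ref{three}),
each unpaired variable has a zero of order at least $q+1$ at each of the $r$ pairs.
If $p\le2$ this already gives the claim. If $p\ge3$, the maximality of $r$ implies
that the component also vanishes whenever two unpaired variables coincide. Choose
an unpaired particle whose spin is carried by $p'\ge p/2$ of the unpaired
particles. Counting its zeros, the degree in its coordinate is at least
\beq
(q+1)r+q(p'-1)+(p-p')\ \ge\ \tfrac12(q+1)n-q\ >\ \tfrac12(q+1)(n-2).
\eeq

Third, take the coefficient of the highest power of this variable in $F$, and fix
the spin of that particle so that the coefficient is nonzero. The result is a
homogeneous polynomial in $n-1$ variables which again satisfies (\ref{T}). By
induction $L\ge\sum_{k=2}^n\frac12(q+1)(k-2)$, and this is (\ref{degree}).

\section{Angular Momentum in Discs}
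\label{sec-discs}

We now apply (\ref{degree}) in many discs at once. Fix a radius $R$, to be chosen
large but independent of $N$, and put $D=R^2$. Let $\zeta_1,\dots,\zeta_d$ be the
points of the lattice $3R(\mathbb Z+i\mathbb Z)$ in the droplet $|z|^2\le qN$, so
that
\beq
d=\frac{\pi qN}{9D}\,\big(1+o(1)\big)\qquad(N\to\infty).
\label{d}
\eeq
The discs ${\cal B}_a=\{|z-\zeta_a|<R\}$ are disjoint. For each $a$ the
magnetically translated orbitals
\beq
\phi^a_k(z)=\frac{(z-\zeta_a)^k}{\sqrt{\pi k!}}\,
e^{\bar\zeta_az-\frac12|\zeta_a|^2-\frac12|z|^2},\qquad k=0,1,2,\dots
\label{local}
\eeq
form an orthonormal basis of the lowest Landau level. Their restrictions to
${\cal B}_a$ are still orthogonal, and span a closed subspace ${\cal H}_a$ of
$L^2({\cal B}_a)$. Let ${\cal H}_0$ be the $L^2$ space of the region outside the
discs. The lowest Landau level is contained in the orthogonal sum
${\cal H}_0\oplus{\cal H}_1\oplus\dots\oplus{\cal H}_d$. Thus $\Xi$ belongs to the
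tensor product of the fermionic Fock spaces over the ${\cal H}_a\otimes\mathbb C^2$,
and $U=U_0\otimes U_1\otimes\dots\otimes U_d$. All operators used below conserve the
particle number of each region, so no fermionic signs arise.

The Fock space of a disc is an orthogonal sum of finite dimensional sectors,
labelled by the particle number $n$ and the sum $L$ of the occupied labels $k$.
Apart from the exponential factors in (\ref{local}), a sector consists of the
antisymmetric spinor polynomials in the $z_i-\zeta_a$ which are homogeneous of
degree $L$. The rotation $U_a$ preserves each sector. Let $P_a$ be the orthogonal
projection, in each sector, on the polynomials satisfying (\ref{Z}). Then
\beq
P_a\,\Xi=\Xi\qquad(1\le a\le d).
\label{PXi}
\eeq
To see this, fix the positions and spins of the particles outside ${\cal B}_a$, and
divide by the exponential factors of those inside. What remains is an entire
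function satisfying (\ref{Z}). Since $(z_i-z_j)^q$ is homogeneous in the variables
$z_i-\zeta_a$, every homogeneous term of its Taylor series about $\zeta_a$
satisfies (\ref{Z}) too.

We measure the crowding of a disc by
\beq
X=Dn-L .
\eeq
The Pauli principle for two spin states gives $L\ge\frac14n(n-2)$. Therefore
\beq
X\le\left(D+\tfrac12\right)^2,
\label{Xmax}
\eeq
and only finitely many sectors have $X>0$. Call a sector {\it crowded} if $X>X_*$,
where
\beq
X_*=\max_{n\in\mathbb R}\Big[Dn-\frac{q+1}4(n-1)(n-2)\Big]
=\frac{D^2}{q+1}+\frac{3D}2+\frac{q+1}{16}.
\eeq
A crowded sector has $n\ge1$ and violates (\ref{degree}). It follows that there is
a constant $\theta\in(0,1)$, depending only on $q$ and $D$, such that
\beq
\|P_aU_aP_a\|\le\theta\quad\hbox{in every crowded sector.}
\label{theta}
\eeq
For if the norm were $1$ in such a sector, it would be attained at a unit vector
$F=P_aF$. Then $P_aU_aF=U_aF$, so $F$ would satisfy (\ref{T}), contradicting
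(\ref{degree}). There are finitely many crowded sectors, and all discs are
equivalent under magnetic translation, so one $\theta$ serves for all of them.

Decompose $\Xi=\sum_\sigma\Xi_\sigma$ according to the labels
$\sigma=(n_a,L_a)_{a=1}^d$, and regard $\|\Xi_\sigma\|^2$ as a probability
distribution on $\sigma$. Let $g(\sigma)$ be the number of crowded discs. By
(\ref{rot}), (\ref{PXi}) and (\ref{theta}),
\beq
Q_N=\sum_\sigma\Big\langle\Xi_\sigma\Big|\,U_0\otimes\bigotimes_{a=1}^dP_aU_aP_a
\,\Big|\Xi_\sigma\Big\rangle\le\sum_\sigma\theta^{g(\sigma)}\|\Xi_\sigma\|^2 .
\eeq
This holds however strongly the discs are entangled with each other.

Now define
\beq
Y=\frac{D^2}{q+\frac12},\qquad \delta=\frac{Y-X_*}{(D+\frac12)^2},
\eeq
and note that $\delta>0$ for all large $D$. By (\ref{Xmax}) we have
$\sum_aX_a\le g\,(D+\frac12)^2+dX_*$. Hence $\sum_aX_a\ge dY$ forces
$g\ge\delta d$, and
\beq
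Q_N\le\theta^{\delta d}+\Prob\Big(\sum_aX_a<dY\Big).
\label{split}
\eeq
The uniform density $2/(\pi q)$ of the two copies corresponds to
$X_a\approx D^2/q$, which exceeds $Y$. The next section turns this observation
into an exponential bound on the last term of (\ref{split}).

\section{Density Estimates}
\label{sec-density}

We compare $\Psi$ with a filled Landau level of the same density. Let
$\psi_k(z)=q^{-1/2}\phi_k(z/\sqrt q)$ for $0\le k<N$. These orbitals are
orthonormal, so $G=|\det[\psi_k(z_i)]|^2/N!$ is a probability density. Then,
pointwise on $\mathbb C^N$,
\beq
|\Psi|^2\le e^{4mN}\,G .
\label{dom}
\eeq
The proof uses Hadamard's inequality and convexity, as do the free energy bounds
of \cite{DGIL}. Put $I_1=(\pi q)^NN!$ and
\beq
\Delta=I_1G=\frac{|V(z)|^2\,e^{-\sum_i|z_i|^2/q}}{\prod_{k<N}q^kk!},\qquad
I_q=\int\Delta^q ,
\label{Delta}
\eeq
so that $|\Psi|^2=\Delta^q/I_q$. Since $\sum_k|\psi_k(z)|^2\le1/(\pi q)$,
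Hadamard's inequality gives $\Delta\le1$. Next, $\int G\ln G\ge\int G\ln\mu$ for any
probability density $\mu$. Take $\mu=\prod_i(\pi qN)^{-1}e^{-|z_i|^2/(qN)}$ and use
$\int G\sum_i|z_i|^2=\frac12qN(N+1)$. This gives
\beq
\int G\ln\Delta\ge\ln\frac{N!}{N^N}-\frac{N+1}2\ge-2N .
\eeq
Since $I_q/I_1=\int G\,\Delta^{2m}$, Jensen's inequality yields
\beq
e^{-4mN}\le I_q/I_1\le1 .
\label{Iq}
\eeq
Together with $\Delta^q\le\Delta$, this proves (\ref{dom}).

The next task is to express the exponential moments of $\sum_aX_a$ through the
particle positions. For $t>0$, the operator $e^{-t\sum_aX_a}$ acts on every
particle by the same spin independent operator $A$. This is the identity on
${\cal H}_0$, and multiplies the $k$th orbital of each disc by $e^{t(k-D)}$. If
$f=\sum_kb_k\phi^a_k$ lies in the lowest Landau level, the contribution of
${\cal B}_a$ to $\langle f|A|f\rangle$ is
\beq
\sum_k\frac{|b_k|^2}{k!}\,e^{t(k-D)}\int_0^Dx^ke^{-x}\,dx=\int|f|^2w_a\,d^2z ,
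\eeq
where the substitution $x=e^{-t}|z-\zeta_a|^2$ gives
\beq
w_a(z)=\begin{cases}
\exp\big[-t(D+1)+(1-e^{-t})|z-\zeta_a|^2\big], & |z-\zeta_a|^2<e^tD,\\
0,&\hbox{otherwise.}
\end{cases}
\eeq
Let $w$ be the sum of all the $w_a$ and the indicator function of the region
outside the discs. By polarization, $A$ and multiplication by $w$ have the same
matrix elements in the lowest Landau level. The two spin components contribute
equal factors, so Markov's inequality gives
\begin{align}
\Prob\Big(\sum_aX_a<dY\Big)
&\le e^{tdY}\Big(\int|\Psi|^2\prod_iw(z_i)\Big)^2\nonumber\\
&\le e^{tdY+8mN}(\det H)^2,\qquad H_{kl}=\int\bar\psi_k\,w\,\psi_l\,d^2z .
\label{chern}
\end{align}
The second line uses (\ref{dom}) and the identity $\int G\prod_iw(z_i)=\det H$.

Set $t=s/D$ with $s>0$ fixed. For large $D$ the supports of the $w_a$ are disjoint,
and $e^{-s-1}\le w\le3$ everywhere. We estimate $\det H$ by the argument of Berezin
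and Lieb \cite{Ber,Lieb}. Let $v(z)\in\mathbb C^N$ have components $\bar\psi_k(z)$,
and put $\kappa(z)=\|v(z)\|^2$. Then $\int vv^\dagger d^2z=1$, and the concavity of
the logarithm gives
\beq
\ln\det H=\int v^\dagger(\ln H)\,v\,d^2z
\le\int\kappa\,\ln\frac{v^\dagger Hv}{\kappa}\,d^2z .
\label{BL}
\eeq

The ratio $v^\dagger Hv/\kappa$ is the expectation value of $w$ in the unit vector
$\kappa^{-1/2}\sum_{k<N}\bar\psi_k(z)\psi_k$. This vector is the normalized
truncation of the coherent state at $z$, whose probability density at the point $y$
is $(\pi q)^{-1}e^{-|y-z|^2/q}$. The squared overlap of the two vectors is
\beq
\pi q\,\kappa(z)=e^{-|z|^2/q}\sum_{k<N}\frac{(|z|^2/q)^k}{k!}.
\eeq
For any $\epsilon>0$ this tends to $1$ as $N\to\infty$, uniformly in the region
$|z|^2\le(1-\epsilon)qN$. Let $w_{\rm per}$ be the periodic function defined like
$w$, but with a disc at every lattice point, and let $\tilde w$ be its convolution
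with $(\pi q)^{-1}e^{-|z|^2/q}$. In the region just mentioned we then have
$v^\dagger Hv/\kappa=\tilde w(z)+o(1)$ uniformly. Outside it the logarithm in
(\ref{BL}) is bounded, and $\kappa$ has integral $\epsilon N+o(N)$. Letting
$N\to\infty$ and then $\epsilon\to0$, we find
\beq
\limsup_{N\to\infty}\frac1N\ln\det H\le\Lambda(s,D),
\label{Lambda}
\eeq
where $\Lambda(s,D)$ is the average of $\ln\tilde w$ over a lattice cell.

This average is easily evaluated for large discs. Write $z=R\eta$ in the cell
centred at the origin, which has area $9$ in the variable $\eta$. As $D\to\infty$,
$w_{\rm per}$ tends to $e^{-s(1-|\eta|^2)}$ for $|\eta|<1$ and to $1$ for
$|\eta|>1$, locally uniformly away from $|\eta|=1$. The width of the Gaussian
smoothing in the variable $\eta$ tends to zero. By bounded convergence,
\beq
\lim_{D\to\infty}\Lambda(s,D)
=-\frac s9\int_{|\eta|<1}(1-|\eta|^2)\,d^2\eta=-\frac{\pi s}{18}.
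\eeq
Combining (\ref{d}), (\ref{chern}) and (\ref{Lambda}), we have
\beq
\limsup_{N\to\infty}\frac1N\ln\Prob\Big(\sum_aX_a<dY\Big)
\le\frac{\pi s}9\,\frac{2q}{2q+1}+8m+2\Lambda(s,D),
\label{rate}
\eeq
and the right side tends to $8m-\pi s/(18q+9)$ as $D\to\infty$.

The constants can now be fixed. First choose $s$ so that this limit is $-2$. Then
choose $D$ so large that the right side of (\ref{rate}) is less than $-1$ and
$\delta>0$. Both choices depend only on $m$, and they determine $\theta$. For all
large $N$, (\ref{split}) becomes
\beq
Q_N\le\theta^{\delta d}+e^{-N}.
\eeq
Since $d$ grows linearly with $N$, this proves (\ref{goal}), and with it Theorem 2.

\section{Dominant States}
\label{sec-dom}

Taking $K=1$ in (\ref{main}) bounds the weight of any determinant. On the other
hand, $\Psi$ is a combination of at most $\binom{qN}{N}\le(eq)^N$ orthonormal
determinants. For large $N$, therefore,
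\beq
\tfrac12\,cN\ \le\ -\ln\max_{\Phi\ {\rm Slater}}|\langle\Phi|\Psi\rangle|^2
\ \le\ N\ln(eq).
\label{geom}
\eeq
The geometric entanglement is thus of order $N$, as the numerical work of
\cite{ZL1} suggested.

The estimate (\ref{goal}) also bounds the particle entanglement from below. Keep
only the term $j=\lfloor N/2\rfloor$ in (\ref{Q}), and use
$\binom Nj\ge2^N/(N+1)$. Then
\beq
-\Tr\rho_j\ln\rho_j\ \ge\ -\ln\Tr\rho_j^2\ \ge\ \ln\binom Nj+cN-\ln(N+1).
\eeq
The entropy of half of the electrons exceeds that of a determinant by an extensive
amount. This complements the upper bounds of \cite{HZS}.

Finally, consider the particular states singled out in \cite{Dun}. The evenly
spaced state $\lambda_i=q(i-1)$ of Tao and Thouless \cite{TT} has coefficient $\pm1$
in $V^q$. By (\ref{Delta}), $Z_N=I_q\prod_{k<N}(q^kk!)^q$. Its weight in $\Psi$ is
therefore
\beq
\frac{\pi^NN!\prod_{k<N}(qk)!}{Z_N}
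=q^{-N}\,\frac{I_1}{I_q}\prod_{k<N}\frac{(qk)!}{(q^kk!)^q}
=\frac{e^{O(N)}}{(N!)^m},
\label{root}
\eeq
by (\ref{Iq}) and Stirling's formula. This agrees with the plasma estimate of $Z_N$
in \cite{DGIL} and with the rapid decay seen numerically in \cite{ZL2}. For $m=1$,
the state proposed as dominant in \cite{Dun} is obtained from the evenly spaced one
by moving the two extreme electrons one level towards each other. Its weight is
larger by the factor $3\cdot4^{N-2}/(N-1)$ \cite{Dun,Bal}, and so is still
$e^{O(N)}/N!$. Some other state of the same basis has weight at least $(3e)^{-N}$.
The proposed state does have the correct bulk density, but it contributes a
vanishing fraction of the sum which defines the Laughlin density.

\section{Conclusions}

Let $K_N$ be the least number of Slater determinants needed to reach a prescribed
fidelity $|\langle\Phi|\Psi\rangle|^2\ge F$, where $0<F\le1$ is fixed. Theorems 1
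and 2 show that $\ln K_N$ is of order $N$ for every $F$ and every $m\ge1$. At
filling $\frac13$ and for large $N$,
\beq
F^2e^{cN}\le K_N\le\binom{2N-1}{N}.
\eeq
Freeing the orbitals thus gives product coefficients and exponentially fewer terms
than there are admissible angular momentum states. No choice of orbitals makes the
decomposition subexponential, even approximately.

The growth rate of $K_N$ is not determined here. Our constant $c$ comes from the
finite dimensional norms in (\ref{theta}), which we have not evaluated, and we do
not know whether it can be taken independent of $m$. The rank argument of Section
\ref{sec-def} is also specific to determinants. It would be interesting to combine
the present local analysis with the methods of \cite{RS,WWLL}, so as to treat sums
of Pfaffians.

\end{document}
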